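\documentclass[twoside,12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\gSpin}{\operatorname{\mathbf{Spin}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[Essential dimension in type $B$: an elementary proof]
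{An elementary computation of the essential dimension of semisimple groups of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Baek and Kim which computes, in characteristic $0$, the essential dimension of a group
\[G=\big(\gSpin(2n_1+1)\times\cdots\times\gSpin(2n_m+1)\big)/\gmu.\]
Here the central subgroup $\gmu$ contains the center of no factor, all $n_i\geq 3$, and $n_i\geq 7$ whenever the $i$th spin group is a direct factor of $G$. For the upper bound, a comparison of two traces replaces the Elashvili--Popov classification of generic stabilizers. For the lower bound, a parity property of Hilbert polynomials replaces the Karpenko--Merkurjev theorem.
\end{abstract}

\maketitle

\section{Introduction}

Essential dimension, which goes back to Buhler and Reichstein \cite{BR, Reichstein}, counts the parameters needed to write down the torsors of an algebraic group $G$ over a field $F$. If $\tau$ is a $G$-torsor over an extension $K/F$, then $\ed(\tau)$ is the least value of $\trdeg_F L$ among the subfields $F\subset L\subset K$ to which $\tau$ descends. The supremum of these numbers over all $K$ and $\tau$ is the \emph{essential dimension} $\ed(G)$.

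Brosnan, Reichstein, and Vistoli \cite{BRV} discovered that this invariant is exponentially large for spin groups. In characteristic $0$ and for $n\geq 7$, they showed that $\ed(\gSpin(2n+1))=2^n-n(2n+1)$. Baek and Kim \cite[Theorem 2.4]{BK} extended the formula to central quotients of products of such groups, and later to other types \cite{BK2}.

Both \cite{BK} and \cite{BK2} deduce the formula from two substantial results. The upper bound requires tensor products of spin representations to be generically free, and this is read off from the classification of generic stabilizers by Elashvili and A.~M.~Popov \cite{Ela, Popov1, Popov2}. For a single spin group, Garibaldi and Guralnick \cite{GG} have a proof that avoids the classification and works in every characteristic. It needs a case analysis of conjugacy classes in low rank, and it reaches $\gSpin(15)$ through $E_8$. The lower bound comes from the work of Karpenko and Merkurjev \cite{KM} (see \cite[Theorem 6.2]{Merkurjev}), which rests on gerbes and on the Chow groups and $K$-theory of Severi--Brauer varieties.

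Here we prove the theorem of Baek and Kim, under its original hypotheses, without either result. For the upper bound, an element of a generic stabilizer would force an inequality between a trace on the given representation and a trace on the Lie algebra. One numerical estimate rules this out for all the groups concerned, $\gSpin(15)$ included. For the lower bound, we show that an equivariant rational self-map of a suitable product of projective spaces has odd degree, by taking finite differences of the Hilbert polynomial of its graph. We quote only general facts: the basic structure of semisimple groups and their representations, generic smoothness, the existence of generic quotients, Hilbert's Theorem 90, and the definition of intersection numbers by Hilbert polynomials.

Several ideas are borrowed. The representation used for the upper bound is that of \cite{BK}. The reduction to unipotent elements and elements of prime order, and the tangent space argument in Lemma \ref{lem:quotient}, are classical \cite{AVE, AP, GG}. Our treatment of unipotent elements is a form of the index criterion of Andreev, Vinberg, and Elashvili \cite{AVE}. Counting Weyl group orbits as in Lemma \ref{lem:divisible} is standard (cf.\ \cite{Merkurjev96}). The homogenization in Corollary \ref{cor:dominant} is due to Kraft, L\"otscher, and Schwarz \cite{KLS}. L\"otscher \cite{Lotscher} used it to remove the stacks from the proof in \cite{KM}, while still quoting the incompressibility theorem \cite[Theorem 2.1]{KM}. Proposition \ref{prop:odd} is an equivariant counterpart of that theorem, and its proof is modeled on the cycle computations of \cite{Karpenko, KM}. What we have not seen elsewhere is the estimate for elements of prime order in Proposition \ref{prop:free}, and the replacement of those cycle computations by Lemma \ref{lem:parity}.

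The theorem is stated in Section \ref{sec:main}. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}.

Throughout, $F$ is a field of characteristic $0$, spin groups are split, and representations are finite dimensional. The center and the character group of $G$ are written $Z(G)$ and $G^*$, and $[n]=\{1,\ldots,n\}$. A representation is \emph{generically free} if the geometric points of some dense open subset have trivial stabilizers. This property is insensitive to extension of the base field.

\section{Main results}\label{sec:main}

Let $G_i=\gSpin(2n_i+1)$ for $i\in[m]$, let $\tilde G=\prod_i G_i$, and let $G=\tilde G/\gmu$ for a subgroup $\gmu$ of $Z(\tilde G)=(\gmu_2)^m$. As in \cite{BK}, the group $G$ is called \emph{reduced} if no $Z(G_i)$ is a direct factor of $\gmu$. Every subgroup of $\gmu$ is a direct factor, so this simply says that $\gmu$ contains no $Z(G_i)$. We assume from now on that $G$ is reduced.

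Let $R=Z(G)^*\subset(\Z/2\Z)^m$ be the group of characters of $Z(\tilde G)$ that are trivial on $\gmu$, and let $V(i)$ be the spin representation of $G_i$. For $r=(r_1,\ldots,r_m)\in R$ put
\[\supp(r)=\{i\mid r_i\neq 0\},\qquad N(r)=\sum_{i\in\supp(r)}n_i,\qquad V[r]=\bigotimes_{i\in\supp(r)}V(i).\]
Thus $V[r]$ is a representation of $G$ of dimension $2^{N(r)}$ with central character $r$. We call $r$ \emph{large} if either $N(r)\geq 7$, or $\supp(r)$ consists of two indices, both with $n_i=3$.

\begin{theorem}[Baek--Kim]\label{thm:main}
Let $G$ be reduced. Suppose that for each $i$ either $n_i\geq 7$, or $n_i\geq 3$ and $G_i$ is not a direct factor of $G$. Then
\[\ed(G)=\min_B\sum_{r\in B}\dim V[r]-\dim G=\min_B\sum_{r\in B}2^{N(r)}-\sum_{i=1}^m n_i(2n_i+1),\]
where $B$ runs through the bases of $R$.
\end{theorem}
\begin{proof}
If $r\in R$ has support $\{i\}$, then $\gmu\subset\prod_{l\neq i}G_l$. So $G_i$ is a direct factor of $G$, and $N(r)=n_i\geq 7$. If the support has at least two elements, then $r$ is large because all $n_i\geq 3$. Hence every nonzero $r\in R$ is large. Now apply Corollary \ref{cor:upper} and Proposition \ref{prop:lower} to a basis attaining the minimum.
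\end{proof}

A basis attaining the minimum will be called \emph{minimal}. The proof shows that the formula holds for arbitrary $n_i\geq 1$, as long as some minimal basis consists of large elements (compare \cite[Remark 3.8]{BK}).

\section{Upper bounds for groups of type $B$}\label{sec:upper}

Let $V$ be a generically free representation of $G$. We recall from \cite[\S 4]{BF} that some dense open $G$-stable subset $U\subset V$ is the total space of a $G$-torsor $U\to U/G$, and that
\begin{equation}\label{eq:standard}
\ed(G)\leq\dim V-\dim G.
\end{equation}
Indeed, the twist of $V$ by a torsor $\tau$ over $K$ is a vector space by Hilbert's Theorem 90, so the twist of $U$ has a $K$-point. Hence $\tau$ descends to the residue field of a point of $U/G$.

We test generic freeness with the following lemma, in which $g$ acts on the Lie algebra by the adjoint action.

\begin{lemma}\label{lem:quotient}
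Let $H\subset\GL(W)$ be a connected semisimple group over $\CC$ with Lie algebra $\h$. If $W$ is not generically free, then there is an element $g\neq 1$ of $H$, unipotent or of prime order, such that the $\langle g\rangle$-module $(g-1)W$ is a quotient of $(g-1)\h$.
\end{lemma}
\begin{proof}
The vectors with nontrivial stabilizer form a dense constructible set, which therefore contains a dense open set. By the Jordan decomposition, a nontrivial stabilizer contains an element $g\neq 1$ that is unipotent or of prime order. Such elements form countably many conjugacy classes, since there are finitely many unipotent classes \cite[Chapter 3]{CMc} and a maximal torus has countably many torsion points.

A dense open subset of $W$ is not covered by countably many proper subvarieties. So for one such $g$ the action map $H\times W^g\to W$ is dominant, where $W^g$ is the fixed space of $g$. Its differential is then surjective at some point, which we may translate to a point $(1,w)$. This means that $W=\h w+W^g$. Since $gw=w$, the map $x\mapsto xw$ from $\h$ to $W$ commutes with $g$. It therefore maps $(g-1)\h$ onto $(g-1)(\h w)=(g-1)W$.
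\end{proof}

Largeness enters only through the next estimate.

\begin{lemma}\label{lem:numerical}
Let $r$ be large and let $N=N(r)$. For $i\in\supp(r)$, let $0\leq u_i\leq n_i$ be integers with sum $u\geq 1$. Then
\begin{equation}\label{eq:numerical}
\sum_i 4u_i(2n_i-2u_i+1)<2^N-2^{N-u}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $N\geq 7$. As $n_i-u_i\leq N-u$, the left side is at most $4u(2N-2u+1)$. For $u=1$, $u=2$, $u=3$, and $u\geq 4$, this is bounded respectively by
\[8N-4,\qquad 16N-24,\qquad 24N-60,\qquad (2N+1)^2/2.\]
For $N=7$ these numbers are $52$, $88$, $108$, $112.5$, while the right side is at least $64$, $96$, $112$, $120$. When $N$ increases by one, the right side doubles and the four bounds less than double.

In the remaining case there are two summands, each equal to $0$, $20$, $24$, $12$ for $u_i=0,1,2,3$. For $u=1$, $u=2$, and $u\geq 3$, the left side is thus at most $20$, $40$, $48$, and the right side is at least $32$, $48$, $56$.
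\end{proof}

\begin{proposition}\label{prop:free}
If $r$ is large, then the image $H$ of $\tilde G$ in $\GL(V[r])$ acts generically freely on $V[r]$.
\end{proposition}
\begin{proof}
Everything is defined over $\Q$, so we may work over $\CC$. Put $W=V[r]$ and $N=N(r)$. Divide $[N]$ into blocks $I_i$ of size $n_i$, for $i\in\supp(r)$. In the usual coordinates on a maximal torus, the weights of $W$ are $\frac12(\pm\varepsilon_1\pm\cdots\pm\varepsilon_N)$, each with multiplicity one. The roots of $H$ are the $\pm\varepsilon_a$, together with the $\pm\varepsilon_a\pm\varepsilon_b$ for $a<b$ in a common block. Suppose that $W$ is not generically free, and take $g$ as in Lemma \ref{lem:quotient}.

\medskip

\noindent\textbf{Case:} $g$ is unipotent. By the Jacobson--Morozov theorem \cite[Chapter 3]{CMc}, $g=\exp(x)$ for an $\mathfrak{sl}_2$-triple $(x,h,y)$ in $\h$. After conjugation $h$ is tangent to the maximal torus, and the numbers $h_a=\varepsilon_a(h)$ are integers, not all zero. On any $\mathfrak{sl}_2$-module we have
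\[\tr(h^2)=\sum_{l\geq 1}2l\,\rank\big((g-1)^l\big),\]
because both sides equal $(d^3-d)/3$ on the irreducible module of dimension $d$. By the choice of $g$, each rank on the right is at most as large on $W$ as on $\h$. Hence
\[2^{N-2}\sum_{a}h_a^2=\tr(h^2\,|\,W)\leq\tr(h^2\,|\,\h)=\sum_i(4n_i-2)\sum_{a\in I_i}h_a^2.\]
But (\ref{eq:numerical}) with $u=1$ says that $4n_i-2<2^{N-2}$ for every $i$, a contradiction.

\medskip

\noindent\textbf{Case:} $g$ has prime order $p$. We may assume that $g$ lies in the maximal torus. Let $t_a$ be the value of the root $\varepsilon_a$ at $g$, and let $s$ be the number of indices with $t_a\neq 1$. Then $s\geq 1$, since otherwise $(g-1)\h=0$ and so $(g-1)W=0$. The list of weights gives
\[|\tr(g^l\,|\,W)|=\prod_{a}|1+t_a^l|.\]
For a primitive $p$th root of unity $t$, the product $\prod_{l=1}^{p-1}(1+t^l)$ is $1$ if $p$ is odd and $0$ if $p=2$. Taking the geometric mean over $l\in[p-1]$, we find an $l$ with $|\tr(g^l\,|\,W)|\leq 2^{N-s}$.

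Every eigenvalue $\lambda\neq 1$ of $g$ occurs in $\h$ at least as often as in $W$, and $\re(1-\lambda^l)\geq 0$. Therefore $\re\tr(1-g^l\,|\,W)\leq\re\tr(1-g^l\,|\,\h)$. With $c_a=\re(t_a^l)$, this yields
\begin{equation}\label{eq:trace}
2^N-2^{N-s}\leq\sum_i\Big(2\sum_{a\in I_i}(1-c_a)+4\sum_{\substack{a,b\in I_i\\ a<b}}(1-c_ac_b)\Big).
\end{equation}
The right side is an affine function of each $c_a\in[-1,1]$ separately. So, without decreasing it, we can move the $s$ numbers $c_a\neq 1$ one at a time to $1$ or $-1$. Suppose that $u_i$ of those in the block $I_i$ end at $-1$, so that $u=\sum_i u_i\leq s$. The right side has then become
\[\sum_i\big(4u_i+8u_i(n_i-u_i)\big)=\sum_i4u_i(2n_i-2u_i+1).\]
This is $0$ if $u=0$, and it is less than $2^N-2^{N-u}$ otherwise, by Lemma \ref{lem:numerical}. In both cases it is less than $2^N-2^{N-s}$, contradicting (\ref{eq:trace}).
\end{proof}

\begin{corollary}\label{cor:upper}
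Let $B$ be a basis of $R$ consisting of large elements. Then $V=\bigoplus_{r\in B}V[r]$ is a generically free representation of $G$, and $\ed(G)\leq\dim V-\dim G$.
\end{corollary}
\begin{proof}
Let $g\in\tilde G$ fix a general vector of $V$. By Proposition \ref{prop:free}, $g$ acts trivially on $V[r]$ for every $r\in B$, so its $i$th component is central for every $i\in\supp(r)$. These supports cover $[m]$ because $G$ is reduced. Hence $g$ is central and is killed by every $r\in B$, that is, $g\in\gmu$. The inequality is now (\ref{eq:standard}).
\end{proof}

\begin{remark}
Although Theorem \ref{thm:main} does not need it, the same argument covers all the groups called non-small in \cite[\S 3]{BK}. For $N\leq 6$ their tuples $(n_i)$ are the refinements of $(3,3)$, $(2,4)$, and $(1,2,2)$, and splitting a block does not increase the left side of (\ref{eq:numerical}). For $(2,4)$ that side is at most $28$, $40$, $52$ when $u=1$, $u=2$, $u\geq 3$, so (\ref{eq:numerical}) holds. For $(1,2,2)$ it is at most $12$, $24$, $28$, so (\ref{eq:numerical}) holds for $u=1$ and holds weakly for all $u$. This is enough. If $p=2$, the trace of $g$ vanishes and (\ref{eq:trace}) holds with $32$ on the left. If $p$ is odd, no $c_a$ equals $-1$, so the right side of (\ref{eq:trace}) is an average, with positive weights, of its values at the points of $\{\pm1\}^s$, and one of these values is $0$.
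\end{remark}

\section{Lower bounds for groups of type $B$}\label{sec:lower}

Fix a minimal basis $B=\{\chi_1,\ldots,\chi_k\}$ of $R$, and put
\[V_j=V[\chi_j],\qquad d_j=\dim V_j,\qquad V=\bigoplus_{j=1}^kV_j,\qquad X=\prod_{j=1}^k\PP(V_j).\]
Let $z_1,\ldots,z_k$ be the dual basis of $Z(G)$. Thus $z_j$ acts as $-1$ on $V_j$ and trivially on the other summands. Up to and including Corollary \ref{cor:dominant}, we take $F$ to be algebraically closed.

\begin{lemma}\label{lem:divisible}
If $z_j$ acts as $-1$ on a representation $M$ of $G$, then $d_j$ divides $\dim M$.
\end{lemma}
\begin{proof}
Decomposing $M$, we may assume that it has a central character $r\in R$. Since $r(z_j)=-1$, replacing $\chi_j$ by $r$ in $B$ gives another basis. So $N(r)\geq N(\chi_j)$ by minimality. For $i\in\supp(r)$, the $n_i$ coordinates belonging to $G_i$ of any weight of $M$ lie in $\frac12+\Z$, and in particular are nonzero. The sign changes of these $N(r)$ coordinates form a subgroup of the Weyl group, which thus permutes the weights freely and preserves multiplicities. Hence $2^{N(r)}$ divides $\dim M$.
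\end{proof}

For a function $q$ on $\Z$, write $\Delta q(x)=q(x+1)-q(x)$.

\begin{lemma}\label{lem:parity}
Let $d$ be a power of $2$, and let $q$ be an integer-valued polynomial of degree at most $e$, where $0\leq e<d-1$. Suppose that $d$ divides $q(x)$ for all odd $x$, or for all even $x$. Then the constant $\Delta^eq$ is even.
\end{lemma}
\begin{proof}
Put $\tilde q(x)=(-1)^xq(x)$. By assumption, $\tilde q\equiv q$ or $\tilde q\equiv-q$ modulo $2d$, as functions on $\Z$. Since $(\Delta+2)\tilde q(x)=-(-1)^x\Delta q(x)$, the operator $(\Delta+2)^{e+1}$ kills $\tilde q$. So it kills $q$ modulo $2d$:
\[\sum_{i=0}^ec_i\,\Delta^iq\equiv 0\pmod{2d},\qquad c_i=\binom{e+1}{i}2^{e+1-i}.\]
Suppose that $\Delta^eq$ is odd. Applying $\Delta^e,\Delta^{e-1},\ldots,\Delta^0$ to this congruence, we find in turn that $c_0,c_1,\ldots,c_e$ are divisible by $2d$. This is impossible, as $0<c_e=2(e+1)<2d$.
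\end{proof}

We recall how intersection numbers are defined in \cite[Chapter I]{Kleiman}. Let $L_1,\ldots,L_n$ be line bundles on a projective variety $\Gamma$. The Euler characteristic of $L_1^{x_1}\otimes\cdots\otimes L_n^{x_n}$ is a polynomial $P(x)$ of total degree at most $\dim\Gamma$, the \emph{Hilbert polynomial}. For a multi-index $\alpha$ with $|\alpha|=\dim\Gamma$, the constant $\Delta_x^\alpha P:=\Delta_{x_1}^{\alpha_1}\cdots\Delta_{x_n}^{\alpha_n}P$ is the intersection number $(L_1^{\alpha_1}\cdots L_n^{\alpha_n})$.

\begin{proposition}\label{prop:odd}
Every $G$-equivariant rational map $f\colon X\dashrightarrow X$ is dominant, of odd degree.
\end{proposition}
\begin{proof}
Let $\Gamma\subset X\times X$ be the closure of the graph of $f$. For $x,y\in\Z^k$, let $P(x,y)$ be the Euler characteristic of $\mathcal O_\Gamma(x,y)$. Put $\delta=(d_1-1,\ldots,d_k-1)$, so that $|\delta|=\dim\Gamma$. Taking $\delta_j$ general hyperplanes in $\PP(V_j)$ for each $j$ cuts out one point of $X$. So, by the projection formula,
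\[\Delta_x^\delta P=1\qquad\text{and}\qquad\Delta_y^\delta P=\deg f,\]
where $\deg f=0$ if $f$ is not dominant.

As $\Gamma$ is $G$-stable, the cohomology groups of $\mathcal O_\Gamma(x,y)$ are representations of $G$. The element $z_j$ acts trivially on $\Gamma$, and as $(-1)^{x_j+y_j}$ on this line bundle and hence on its cohomology. By Lemma \ref{lem:divisible},
\begin{equation}\label{eq:hilbert}
d_j\mid P(x,y)\quad\text{whenever $x_j+y_j$ is odd.}
\end{equation}

Let $E_j=\Delta_{y_j}-\Delta_{x_j}$, which is the unit shift in $y_j$ minus the unit shift in $x_j$. The binomial theorem gives
\[\deg f=\Delta_y^\delta P=\sum_{0\leq\alpha\leq\delta}\binom{\delta}{\alpha}\,\Delta_x^\alpha E^{\delta-\alpha}P.\]
The term with $\alpha=\delta$ is $1$, so it suffices to show that the other terms are even. Given $\alpha\neq\delta$, choose $j$ with $\alpha_j<d_j-1$, and write
\[\Delta_x^\alpha E^{\delta-\alpha}P=\Delta_{x_j}^{\alpha_j}Q,\qquad\text{where}\quad Q=\Big(\prod_{l\neq j}\Delta_{x_l}^{\alpha_l}\Big)E^{\delta-\alpha}P.\]
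Each of the $|\delta|-\alpha_j$ operators producing $Q$ lowers the total degree, so $\deg Q\leq\alpha_j$. Moreover, $Q(x,y)$ is an integral combination of values $P(x',y')$ with $x'_j+y'_j=x_j+y_j+\delta_j-\alpha_j$. Set all variables of $Q$ other than $x_j$ equal to $0$. By (\ref{eq:hilbert}), the values of the resulting polynomial are divisible by $d_j$ whenever $x_j+\delta_j-\alpha_j$ is odd. Hence the constant $\Delta_{x_j}^{\alpha_j}Q$ is even, by Lemma \ref{lem:parity}.
\end{proof}

\begin{corollary}\label{cor:dominant}
Let $\varphi=(\varphi_1,\ldots,\varphi_k)\colon V\dashrightarrow V$ be a $G$-equivariant rational map whose components $\varphi_j\colon V\dashrightarrow V_j$ are all nonzero. Then $\varphi$ is dominant.
\end{corollary}
\begin{proof}
We first reduce to homogeneous maps. Fix $l\in[k]$, let $\lambda(t)\in\GL(V)$ multiply the summand $V_l$ by $t$ and fix the others, and expand in Laurent series:
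\[\varphi_j(\lambda(t)v)=t^{e_{jl}}\psi_j(v)+(\text{higher powers of }t),\qquad\psi_j\neq 0.\]
The rational map $\psi=(\psi_1,\ldots,\psi_k)$ is equivariant, because $\lambda(t)$ commutes with $G$. Each $\psi_j$ is homogeneous of degree $e_{jl}$ in $V_l$, and it keeps any homogeneity that $\varphi_j$ had in the other summands. If $\varphi$ is not dominant, then the Jacobian determinant of $v\mapsto\big(t^{-e_{jl}}\varphi_j(\lambda(t)v)\big)_j$ vanishes identically. Setting $t=0$, we see that $\psi$ is not dominant either. Doing this for $l=1,\ldots,k$, we may assume that $\varphi_j$ is homogeneous of degree $e_{jl}$ in $V_l$ for all $j$ and $l$.

Now $\varphi$ induces an equivariant rational self-map of $X$, which is dominant by Proposition \ref{prop:odd}. So the closure $Y$ of the image of $\varphi$ dominates $X$. Equivariance under $z_1,\ldots,z_k$ shows that the matrix $(e_{jl})$ is the identity modulo $2$. It is therefore nonsingular, and defines a surjective endomorphism of the torus $\mathbb G_m^k$ that scales the summands of $V$. It follows that $Y$ is stable under this torus, whence $\dim Y=\dim X+k=\dim V$.
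\end{proof}

We return to an arbitrary field $F$ of characteristic $0$.

\begin{proposition}\label{prop:lower}
If the representation $V$ attached to a minimal basis is generically free, then $\ed(G)\geq\dim V-\dim G$.
\end{proposition}
\begin{proof}
Let $\tau$ be the generic fiber of the torsor $U\to U/G$ from Section \ref{sec:upper}. It is a $G$-torsor over $K=F(U/G)$ with function field $F(V)$. Suppose that $\tau$ descends to a torsor $\tau_0$ over a subfield $F\subset L\subset K$. The equivariant morphisms $\tau_0\to V_j$ are the elements of the twist of $V_j$ by $\tau_0$, which is an $L$-vector space of dimension $d_j$ by Hilbert's Theorem 90. Choose a nonzero one for each $j$, and compose with the projection $\tau\to\tau_0$. We obtain an equivariant rational map $\varphi\colon V\dashrightarrow V$ with nonzero components, whose coordinates lie in the subfield $L(\tau_0)$ of $F(V)$. By Corollary \ref{cor:dominant}, applied over an algebraic closure of $F$, these coordinates are algebraically independent over $F$. Therefore
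\[\dim V\leq\trdeg_FL(\tau_0)=\trdeg_FL+\dim G,\]
and so $\ed(G)\geq\ed(\tau)\geq\dim V-\dim G$.
\end{proof}

\end{document}
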